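\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}

\begin{document}
\title{Minimal Penner dilatations in odd genus and with punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Liechti and Strenner on the limit of the minimal Penner dilatations of nonorientable closed surfaces of odd genus, and we compute the large genus limit for every number of punctures. When the number of punctures is up to half the genus, we determine the minimal Penner dilatation, up to a bounded shift of these two parameters, in terms of the rotation number of an explicit circle homeomorphism. The ratio one half is sharp for this description.
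\end{abstract}
\maketitle

\section{Introduction}
Let $N_{g,n}$ be the nonorientable surface of genus $g$ with $n$ punctures, and write $N_g=N_{g,0}$. For a surface $\Sigma$, let $\delta_P(\Sigma)$ be the smallest dilatation of a pseudo-Anosov mapping class of $\Sigma$ given by Penner's construction~\cite{Pe}. Liechti and Strenner~\cite[Theorem~1.1]{LS} proved that $\delta_P(N_{2k})$ tends to $3+2\sqrt2$, and that $\delta_P(N_{2k+1})$ tends to a strictly larger number. They conjectured~\cite[Conjecture~1.3]{LS} that this number is
$$\mu=6.0713602\ldots,\quad\text{the largest real root of } x^4-8x^3+13x^2-8x+1.$$
Equivalently, $\mu+\mu^{-1}=4+\sqrt5$. We prove their conjecture and find the limits for all numbers of punctures.

\begin{thm}\label{limits}
Fix $n\ge0$.
\begin{enumerate}
\item[(a)] If $n\le1$, then $\lim_{k\to\infty}\delta_P(N_{2k,n})=3+2\sqrt2$ and $\lim_{k\to\infty}\delta_P(N_{2k+1,n})=\mu$.
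\item[(b)] If $n\ge2$, then $\lim_{g\to\infty}\delta_P(N_{g,n})=\mu$. This remains true if $n\ge2$ varies with $g$ and $n/g\to0$.
\end{enumerate}
\end{thm}

For closed surfaces, we obtain the odd genus counterpart of the even genus formula~\cite[Theorem~1.2]{LS}. Let $\varphi=\frac{1+\sqrt5}{2}$, and define polynomials by $p_0(t)=t+3$, $p_1(t)=t+1$ and $p_{k+1}(t)=tp_k(t)-p_{k-1}(t)$.

\begin{thm}\label{oddexact}
For $k\ge2$, the number $\delta_P(N_{2k+1})$ is the largest real root of the integral polynomial $x^k\big(p_k(x+x^{-1}-4)-x+x^{-1}\big)$. Moreover,
$$\delta_P(N_{2k+1})=\mu+\frac{\mu}{\sqrt5}\,\varphi^{-k-1}+O(k\varphi^{-2k}).$$
\end{thm}

The numbers $3+2\sqrt2$ and $\mu$ are the two sides of the first jump of a function that governs the problem for $n$ up to $g/2$. Let $\tau$ be the decreasing homeomorphism of $\R$ with
$$\tau(y)=1/y\ \text{ for }y\in[\varphi^{-1},\varphi],\qquad \tau(y+1)=\tau(y)-1\ \text{ for }y\in\R.$$
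This makes sense because $\varphi-\varphi^{-1}=1$. The map $G_t(y)=t-\tau(y)$ is the lift of a circle homeomorphism. Let $\beta(t)=\lim_{k\to\infty}G_t^k(y)/k$ be its rotation number, and for $b\ge0$ put
$$\Lambda(b)=\min\{\lambda\ge3+2\sqrt2:\ \beta(\lambda+\lambda^{-1}-4)\ge b\}.$$
The function $\Lambda$ is strictly increasing, with $\Lambda(0)=3+2\sqrt2$, $\lim_{b\searrow0}\Lambda(b)=\mu$ and $\Lambda(1)=\varphi^4$. Our main result is the following.

\begin{thm}\label{main}
For all $n\ge2$ and $g\ge2n+18$,
$$\Lambda\Big(\frac{2n-4}{g}\Big)\le\delta_P(N_{g,n})\le\Lambda\Big(\frac{2n+6}{g-12}\Big).$$
\end{thm}

\begin{cor}\label{rays}
Let $0<b<1$. The limit of $\delta_P(N_{g,n})$ as $g\to\infty$ and $2n/g\to b$ exists if and only if $b$ is irrational, and it then equals $\Lambda(b)$. In particular, the numbers $\delta_P(N_{g,n})$ have uncountably many accumulation points.
\end{cor}

The range $b<1$ cannot be replaced by a longer interval: the limit formula fails for every $b\in(1,\frac{10}{9})$, by Proposition~\ref{sharp}. We do not determine the limits for $1\le b<\infty$, but we do find the one at infinity.

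\begin{thm}\label{many}
For $g\ge5$ and $n\ge2$, we have $\delta_P(N_{g,n})\le9+4\sqrt5$. Along any sequence with $g\ge5$ and $n/g\to\infty$, the numbers $\delta_P(N_{g,n})$ converge to $9+4\sqrt5$.
\end{thm}

\subsection*{Orientable surfaces}
Let $S_{g,n}$ be the orientable surface of genus $g$ with $n$ punctures. Liechti~\cite{Li} computed $\delta_P(S_{g,n})$ for $n\le1$, and asked in the last section of his article for the asymptotic behaviour when $n>1$ is fixed. Our arguments give the large genus limits.

\begin{thm}\label{orientable}
For $5\le n\le g+1$, we have $\Lambda(\frac{n-4}{g+1})\le\delta_P(S_{g,n})\le\Lambda(\frac{n-1}{g})$. For fixed $n$, the limit $\lim_{g\to\infty}\delta_P(S_{g,n})$ equals $3+2\sqrt2$ if $n\le4$, and $\mu$ if $n\ge5$.
\end{thm}

\subsection*{The examples}
Liechti and Strenner showed that on $N_g$ the minimum is attained by curves whose intersection graph is an odd cycle, with one pendant edge if $g$ is odd. We use this result for Theorem~\ref{oddexact}. To make room for punctures, we attach many pendant edges to the cycle, at places dictated by an orbit of $G_t$.

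\subsection*{Spectral techniques and earlier work}
We compare dilatations with spectral radii of graphs. For trees, this goes back to A'Campo~\cite{AC} and Hironaka and Liechti~\cite{HL}. Under this comparison, $\mu$ corresponds to Hoffman's limit point $\sqrt{2+\sqrt5}$, see~\cite{Ho}. The graphs below this value were classified by Brouwer and Neumaier~\cite{BN}, but Theorem~\ref{main} requires control of all graphs of spectral radius less than $\sqrt5$. Our key step is a bound on the number of edges of such a graph in terms of its rank modulo two (Proposition~\ref{edges}). It is proved by evaluating an invariant measure of the circle map on ratios of entries of the Perron--Frobenius vector.

Related extremal problems with prescribed matching number are studied in~\cite{LLT,DM}. That evenly spread patterns are extremal is a familiar principle, see De Luca and Zamboni~\cite{DZ} for cyclic continuants. The jumps of $\Lambda$ at rational numbers resemble those found by Bellissard, Iochum and Testard~\cite{BIT} for Sturmian Schr\"odinger operators. We use none of these results in the proofs.

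\medskip
\noindent\textbf{Organisation.}
Section~\ref{sec:penner} translates Penner's construction into linear algebra. Section~\ref{sec:enriched} proves Theorem~\ref{oddexact}. Section~\ref{sec:circle} introduces the circle map and builds the examples, and Section~\ref{sec:faces} contains the matching lower bound. The remaining statements are proved in Section~\ref{sec:proofs}.

\section{Penner's construction}\label{sec:penner}
A \emph{Penner system} on a surface is a collection of two-sided essential simple closed curves $c_1,\dots,c_m$, $m\ge2$, each with an orientation of an annular neighbourhood, subject to three conditions. The curves are in minimal position. The two orientations disagree at every intersection point. Finally, the complementary regions, called \emph{faces}, are discs with at most one puncture. We allow parallel curves, which does not produce new mapping classes.

Let $\Omega$ be the geometric intersection matrix. It is the adjacency matrix of a connected multigraph $\Gamma$, the \emph{intersection graph}, and we write $\varrho(\Gamma)$ for its spectral radius. Let $R_i$ be the matrix whose $i$th row is that of $\Omega$ and whose other rows vanish.

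\begin{thm}[Penner~\cite{Pe}, see also~\cite{Fa,Str}]
Consider a product of Dehn twists along the curves of a Penner system, right-handed for the chosen orientations, in which every curve occurs. This product is pseudo-Anosov, and its dilatation is the Perron--Frobenius eigenvalue of the corresponding product of the matrices $I+R_i$.
\end{thm}

Throughout, a number $\lambda>1$ comes with the parameters
\begin{equation}\label{param}
s=\sqrt\lambda,\qquad \alpha=s-s^{-1},\qquad t=\alpha^2-2=\lambda+\lambda^{-1}-4.
\end{equation}
They increase with $\lambda$. The values $\lambda=3+2\sqrt2,\ \mu,\ \varphi^4$ correspond to $t=2,\ \sqrt5,\ 3$. If $\alpha\ge2$, we write $\alpha=z+z^{-1}$ with $z\ge1$.

\subsection{Dilatations and spectral radii}
Let $P=(I+R_m)\cdots(I+R_1)$, let $\Omega_-$ and $\Omega_+$ be the lower and upper triangular parts of $\Omega$, and put $A_s=s\Omega_-+s^{-1}\Omega_+$.

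\begin{lem}\label{spectral}
Let $\lambda>1$, with parameters~\eqref{param}.
\begin{enumerate}
\item We have $\det(\lambda I-P)=s^m\det(\alpha I-A_s)$.
\item If $A_sx\le\alpha x$ for a positive vector $x$, then the spectral radius of $P$ is at most $\lambda$.
\item If $\lambda$ is the dilatation of any mapping class obtained from the system, then $\varrho(\Gamma)\le\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $y=Px$ satisfies $y=x+\Omega_-y+\Omega_+x$. Thus $P=(I-\Omega_-)^{-1}(I+\Omega_+)$, as for Coxeter elements~\cite{How}, and
$$\lambda I-P=s\,(I-\Omega_-)^{-1}(\alpha I-A_s).$$
The matrix $(I-\Omega_-)^{-1}$ is nonnegative and has determinant one. This gives (1) and~(2).

For (3), omitting repeated twists decreases the matrix entrywise, so we may assume that $\lambda$ is the Perron--Frobenius eigenvalue of $P$. Its positive eigenvector $y$ satisfies $A_sy=\alpha y$. For every real vector $x$, we get
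$$\alpha\sum_ix_i^2=\sum_{i>j}\Omega_{ij}\Big(x_i^2\frac{sy_j}{y_i}+x_j^2\frac{y_i}{sy_j}\Big)\ge x^\top\Omega x.\qedhere$$
\end{proof}

Conjugation by a positive diagonal matrix does not affect (1) or the existence of $x$ in~(2). If $\Gamma$ is a tree, such a conjugation turns $A_s$ into $\Omega$. Now suppose that $\Gamma$ is an odd cycle of length $l$ with trees attached, possibly with multiple edges in the trees. Direct every edge from the earlier to the later curve. We can order the curves so that $\frac{l+1}{2}$ edges of the cycle point one way and $\frac{l-1}{2}$ the other way. In the terminology of~\cite{LS}, the order has \emph{flow difference one}. The products of the entries of $A_s$ around the cycle, in the two directions, are then $s$ and $s^{-1}$. Reversing the order if necessary, we obtain the following.
\begin{itemize}
\item[$(\ast)$] Choose a direction of the cycle and positive numbers $q_1,\dots,q_l$ with product $s$. Then $A_s$ is diagonally conjugate to the matrix obtained from $\Omega$ by giving the $i$th edge of the cycle the weight $q_i$ forwards and $q_i^{-1}$ backwards.
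\end{itemize}

If $\Gamma$ has at least three vertices and a multiple edge, then some diagonal entry of $\Omega^2$ is at least $5$. So $\varrho(\Gamma)^2\ge5$, and all resulting dilatations are at least $\varphi^4$.

\subsection{Counting faces}
Let $e$ be the number of edges of $\Gamma$ and $f$ the number of faces. The closed surface obtained by filling in the punctures has Euler characteristic $f-e$, and the number of punctures is at most $f$. If $\Gamma$ is simple, then there are no bigons, so we may puncture any set of faces.

We use the following standard facts. On a compact connected surface with $f\ge1$ boundary components, the intersection form on $H_1(\,\cdot\,;\F_2)$ has a radical of dimension $f-1$. Deleting a leaf of a simple graph together with its neighbour lowers the rank of the adjacency matrix over $\F_2$ by exactly two. Hence the rank of a forest is twice its matching number. Finally, for a Penner system, $\Gamma$ is bipartite if and only if the surface is orientable, compare~\cite[Lemma~2.4]{LS}.

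Let $l\ge3$ be odd. A \emph{comb} of length $l$ is a cycle $c_0,\dots,c_{l-1}$ with one leaf, called a \emph{hair}, attached to each of some vertices of even index.

\begin{lem}\label{comb}
A comb of length $l$ with $r\ge1$ hairs is the intersection graph of a Penner system on $N_{l+2}$ with $r$ faces. If $r\ge2$, it is also the intersection graph of a Penner system on $N_{l+3}$ with $r-1$ faces.
\end{lem}

\begin{proof}
Take an oriented annulus for every vertex. For every edge, glue the two annuli crosswise along a square so that their orientations disagree. We obtain a compact surface $\Sigma_0$, with $f$ boundary components, say.

Each curve $c_i$ is cut into two arcs by $c_{i-1}$ and $c_{i+1}$. Choosing one arc of each gives a closed curve $\gamma$, which is one-sided because $l$ is odd. The $l+r$ core curves and $\gamma$ form a basis of $H_1(\Sigma_0;\F_2)$. The self-intersection of a class is its coefficient of $\gamma$. So the radical is $\{u\in\ker\Omega: u\cdot\gamma=0\}$, with $\Omega$ taken modulo two.

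Let the hairs $a_1,\dots,a_r$ be attached at the indices $i_1<\dots<i_r$. Deleting the hairs and their neighbours leaves $r-1$ paths with an odd number of vertices and one with an even number. So $\ker\Omega$ has dimension $r-1$, and a basis is
$$u_j=a_j+c_{i_j+1}+c_{i_j+3}+\dots+c_{i_{j+1}-1}+a_{j+1},\qquad 1\le j<r.$$
We are free to let $a_j$ cross either arc of $c_{i_j}$. This lets us choose the numbers $a_j\cdot\gamma$ at will, and hence also the numbers $u_j\cdot\gamma$. If the latter all vanish, then $f=r$. Otherwise $f=r-1$. Capping off $\Sigma_0$ with discs gives a nonorientable surface of genus $l+r+2-f$.
\end{proof}

\section{Dilatation theory of the enriched cycle}\label{sec:enriched}
The \emph{enriched cycle} is the comb with one hair. Liechti and Strenner~\cite[Theorem~6.1]{LS} proved that, for $k\ge2$, the minimum $\delta_P(N_{2k+1})$ is attained by twisting once along each curve of an enriched cycle of length $2k-1$, in an order of flow difference one.

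\begin{lem}\label{det}
For this graph and this order, and for arbitrary $\alpha$ and $s>0$,
$$\det(\alpha I-A_s)=p_k(\alpha^2-2)-\alpha(s+s^{-1}).$$
Furthermore, for $t=Z+Z^{-1}$,
\begin{equation}\label{closed}
(Z-1)\,p_k(t)=(Z^2-Z-1)Z^{k-1}+(Z^2+Z-1)Z^{-k}.
\end{equation}
\end{lem}

\begin{proof}
Put $l=2k-1$ and $\alpha=z+z^{-1}$. The determinant for the cycle alone is $z^l+z^{-l}-s-s^{-1}$: the matchings contribute $z^l+z^{-l}$, and the two cyclic permutations contribute the rest. Expanding at the hair gives
$$\det(\alpha I-A_s)=\alpha(z^l+z^{-l})-\frac{z^l-z^{-l}}{z-z^{-1}}-\alpha(s+s^{-1}).$$
As a function of $k$, the sum of the first two terms satisfies the recursion defining $p_k(\alpha^2-2)$. It equals $\alpha^2+1$ for $k=0$ and $\alpha^2-1$ for $k=1$, which proves the first claim. Both sides of~\eqref{closed} also satisfy the recursion, and they agree for $k=0,1$.
\end{proof}

\begin{lem}\label{abovemu}
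Every Penner dilatation on a nonorientable surface whose system has an enriched odd cycle as a subgraph, or has at least two faces, is greater than $\mu$.
\end{lem}

\begin{proof}
By~\eqref{closed} with $Z=\varphi$, we have $p_k(\sqrt5)=2\varphi^{2-k}\le2$. By Lemma~\ref{det} with $s=1$, the characteristic polynomial of an enriched odd cycle is therefore negative at $\sqrt{2+\sqrt5}$. So its spectral radius exceeds this number, as observed by Hoffman~\cite{Ho}. The first case now follows from Lemma~\ref{spectral}(3).

Suppose that there are at least two faces. As $\Gamma$ is not bipartite, it has at least three vertices, and as $\varphi^4>\mu$, we may assume that it is simple. A system whose graph is an odd cycle has only one face~\cite[Lemma~2.5]{LS}. A shortest odd cycle of $\Gamma$ has no chord, so some further vertex is adjacent to it. This reduces the second case to the first.
\end{proof}

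\begin{proof}[Proof of Theorem~\ref{oddexact}]
With the parameters~\eqref{param}, we have $\alpha(s+s^{-1})=\lambda-\lambda^{-1}$. By Lemmas~\ref{spectral}(1) and~\ref{det}, the polynomial in the theorem is the characteristic polynomial of $P$. This proves the first statement.

Let $\lambda=\delta_P(N_{2k+1})$ and write $t=Z+Z^{-1}$ with $Z\ge1$. By Lemma~\ref{abovemu}, we have $Z>\varphi$. By~\eqref{closed}, the equation $p_k(t)=\lambda-\lambda^{-1}$ reads
\begin{equation}\label{root}
(Z-\varphi)(Z+\varphi^{-1})=Z^{1-k}\big((Z-1)(\lambda-\lambda^{-1})-(Z^2+Z-1)Z^{-k}\big).
\end{equation}
Since $\lambda-\lambda^{-1}<Z+5$ and $(Z-1)(Z+5)\le2Z^2$, the right side is at most $2\varphi^{3-k}$ for $k\ge3$. Hence $Z-\varphi=O(\varphi^{-k})$, and so $Z^{1-k}=\varphi^{1-k}(1+O(k\varphi^{-k}))$. Substituting this into~\eqref{root} gives
$$\sqrt5\,(Z-\varphi)=(\mu-\mu^{-1})\varphi^{-k}+O(k\varphi^{-2k}).$$
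Finally, $d\lambda/dZ=(1-Z^{-2})/(1-\lambda^{-2})$ equals $\varphi^{-1}\mu/(\mu-\mu^{-1})$ at $Z=\varphi$.
\end{proof}

\section{Dilatation theory of the comb}\label{sec:circle}

\subsection{The circle map}
We recall the following from~\cite[Section~11.1]{KH}. The function $\beta$ is continuous and nondecreasing, and it takes every irrational value only once. It takes the value $p/q$ at $t$ if and only if $G_t^q(y)=y+p$ for some $y$.

\begin{lem}\label{Lambda}
We have $\beta^{-1}(0)=[2,\sqrt5]$ and $\beta^{-1}(1)=[3,1+\sqrt5]$. The function $\Lambda$ is strictly increasing and tends to $\mu$ as $b\searrow0$. It is continuous at irrational $b$ and has a jump at rational $b$.
\end{lem}

\begin{proof}
The periodic function $y+\tau(y)$ has range $[2,\sqrt5]$, which gives the two preimages. It only remains to show that $\beta^{-1}(p/q)$ is not a single point $t_0$, where $p/q$ is in lowest terms. If it were, then $G_t^q(y)-y-p$ would be positive for all $y$ when $t>t_0$, and negative for all $y$ when $t<t_0$. So $G_{t_0}^q(y)=y+p$ for all $y$, and every orbit on the circle has exact period $q$. The circle map is smooth with positive derivative except at the point $\varphi$, where its one-sided derivatives are $\varphi^{-2}$ and $\varphi^2$. The orbit of this point meets it once per period. Hence $G_{t_0}^q$ is not differentiable there, a contradiction.
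\end{proof}

\begin{lem}\label{Phi}
For every $t$, there is a nondecreasing function $\Phi:\R\to\R$ with $\Phi(1)=0$ and
\begin{align}
\Phi(y+1)&=\Phi(y)+1,\label{P1}\\
\Phi(y)+\Phi(t-y)&=\beta(t),\label{P2}\\
\Phi(y)+\Phi(1/y)&\ge0\qquad\text{for }y>0.\label{P3}
\end{align}
Equality holds in~\eqref{P3} for $y\in[\varphi^{-1},\varphi]$.
\end{lem}

\begin{proof}
The maps $\tau$ and $\sigma(y)=t-y$ are involutions, and $G_t=\sigma\tau$. Take a $G_t$-invariant probability measure on $\R/\Z$ and average it with its image under $\tau$. Since $\tau G_t\tau=G_t^{-1}$, the result is invariant under $\tau$ and $\sigma$. Let $\omega$ be its lift to $\R$. For $x\le y$, put
$$D(x,y)=-D(y,x)=\tfrac12\big(\omega([x,y))+\omega((x,y])\big).$$
Then $D(x,y)+D(y,y')=D(x,y')$, and $D$ changes sign under $\tau$ and $\sigma$. The function $\Phi(y)=D(1,y)$ is nondecreasing and satisfies~\eqref{P1}. As $\tau(1)=1$, we have $\Phi(\tau y)=-\Phi(y)$. Also $\Phi(\sigma y)=c-\Phi(y)$ for a constant $c$. Hence $\Phi(G_ty)=\Phi(y)+c$. Since $\Phi(y)-y$ is bounded, $c=\beta(t)$, which is~\eqref{P2}.

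The identity $\Phi(\tau y)=-\Phi(y)$ gives equality in~\eqref{P3} on $[\varphi^{-1},\varphi]$. By symmetry, it remains to consider $0<y<\varphi^{-1}$. There $\tau(y)=1+\frac{1}{1+y}\le\frac1y$, so $\Phi(1/y)\ge-\Phi(y)$.
\end{proof}

\subsection{Placing the hairs}
A \emph{profile} of length $K$ at level $t$ consists of numbers $h_1,\dots,h_K\ge0$ and $x_0,\dots,x_{K+1}>0$ with $x_0=x_1$, $x_K=x_{K+1}$ and
\begin{equation}\label{profile}
x_{k-1}+x_{k+1}+h_kx_k\le tx_k\qquad\text{for }1\le k\le K.
\end{equation}

\begin{lem}\label{greedy}
For $\sqrt5\le t\le3$ and $J\ge1$, there is a profile of length $J$ at level $t$ with $h_k\in\{0,1\}$ and $\sum h_k\ge\beta(t)J-1$.
\end{lem}

\begin{proof}
Put $v_0=1$. Choose integers $h_k$ successively so that
$$v_k=t-h_k-1/v_{k-1}\in[\varphi^{-1},\varphi).$$
Since $\varphi^{-1}\le t-1/v_{k-1}<\varphi+1$, we have $h_k\in\{0,1\}$. Lemma~\ref{Phi} gives $\Phi(v_k)+h_k=\Phi(v_{k-1})+\beta(t)$, so
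$$\sum_{k=1}^Jh_k=\beta(t)J-\Phi(v_J).$$
Put $x_0=1$ and $x_{k+1}=v_kx_k$. Then equality holds in~\eqref{profile}.

If $v_J\ge1$, lower $x_{J+1}$ to $x_J$. We are done, because $\Phi(v_J)\le\Phi(2)=1$. If $v_J<1$, then $\Phi(v_J)\le0$. Some $h_k$ equals $1$, since steps with $h_k=0$ preserve the condition $v\ge1$. For the last such $k$, change $h_k$ to $0$ and replace $x_{k+1},\dots,x_{J+1}$ by $x_k$. The inequalities~\eqref{profile} continue to hold, and the sum has dropped by one.
\end{proof}

A profile with $h_k\in\{0,1\}$ defines a \emph{caterpillar}: the path $u_1,w_1,u_2,\dots,w_{K-1},u_K$ with $h_k$ hairs at $u_k$. With $\alpha^2=t+2$, we assign weights
\begin{equation}\label{weights}
x_k\ \text{ to }u_k,\qquad (x_k+x_{k+1})/\alpha\ \text{ to }w_k,\qquad x_k/\alpha\ \text{ to a hair at }u_k.
\end{equation}
By~\eqref{profile}, the weights of the neighbours of each vertex sum to at most $\alpha$ times its own weight. This remains true if $u_1$ and $u_K$ receive additional neighbours of weights $2x_1/\alpha$ and $2x_K/\alpha$, respectively. It also remains true if hairs are deleted.

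\begin{lem}\label{closing}
Let $\mu\le\lambda\le8$, and consider the caterpillar of a profile at level $t=\lambda+\lambda^{-1}-4$ with $x_1=x_K=1$. Join $u_K$ to $u_1$ by a path with $L$ interior vertices, where $L\ge8$ is even. The resulting comb, of length $2K-1+L$, has dilatation at most $\lambda$ for an order of flow difference one.
\end{lem}

\begin{proof}
Let the new path be $u_K,d_0,\dots,d_{L-1},u_1$. By $(\ast)$, we may replace $A_s$ by the matrix that differs from $\Omega$ only by the entry $s$ at $(d_{L-1},u_1)$ and the entry $s^{-1}$ at $(u_1,d_{L-1})$. Extend the weights~\eqref{weights} by giving $d_j$ the weight
$$y_j=\min(z^j+z^{-j},\,2s)/\alpha.$$
We check the hypothesis of Lemma~\ref{spectral}(2). It holds on the caterpillar because $y_0=2/\alpha$ and $y_{L-1}/s\le2/\alpha$. It holds at $d_0$ because $y_1=1$. Both $z^j+z^{-j}$ and the constant $2s$ satisfy $a_{j-1}+a_{j+1}\le\alpha a_j$, hence so does their minimum. This settles $d_1,\dots,d_{L-2}$.

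At $d_{L-1}$, we need $y_{L-2}+s\le\alpha y_{L-1}$. If $y_{L-1}=2s/\alpha$, this follows from $y_{L-2}\le2s/\alpha\le s$. Otherwise, $\alpha y_{L-1}\ge y_{L-2}+(z^L+z^{-L})/\alpha$. Since $z^2\ge\varphi$, we have
$$z^L+z^{-L}\ge\varphi^4+\varphi^{-4}=7\ge\lambda-1=\alpha s.\qedhere$$
\end{proof}

\section{A bound for the number of faces}\label{sec:faces}
In this section, we fix $2\le t<3$ and write $\beta=\beta(t)\in[0,1]$ and $\alpha=\sqrt{t+2}=z+z^{-1}$. Our goal is the following statement.

\begin{prop}\label{edges}
Let $\Gamma$ be a connected simple bipartite graph with $e$ edges, whose adjacency matrix has rank $2r$ over $\F_2$. If $\varrho(\Gamma)\le\alpha$, then
$$e\le(2+\beta)r+2+\beta.$$
\end{prop}

\subsection{An inequality at one vertex}
With $\Phi$ as in Lemma~\ref{Phi}, put $\Psi(y)=\Phi(y)$ for $y\ge1$ and $\Psi(y)=-\Phi(1/y)$ for $0<y\le1$. The function $\Psi$ is nondecreasing, and $\Psi\le\Phi$ by~\eqref{P3}. Since $\Psi(1/y)=-\Psi(y)$, we have
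\begin{equation}\label{pair}
\Psi(y)+\Psi(y')\ge0\qquad\text{whenever }yy'\ge1.
\end{equation}

\begin{lem}\label{vertex}
Let $d,h\ge0$ be integers and $y_1,\dots,y_d>0$. If $h+\sum_i(1+y_i)\le t+2$, then
$$h+\sum_i\big(2+\Psi(y_i)\big)\le4+\beta.$$
\end{lem}

\begin{proof}
If $d=0$, then $h\le4$. If $d=1$, then $y_1\le t-(h-1)$, so $\Phi(y_1)\le\beta-(h-2)$ by~\eqref{P1} and~\eqref{P2}. If $d=2$, then $y_1+h\le t-y_2$, so $\Phi(y_1)+\Phi(y_2)+h\le\beta$. The claim follows in each case.

Let $d\ge3$ and $y_1\le\dots\le y_d$. If $y_1\le\frac12$, then $2+\Psi(y_1)\le2-\Phi(2)=1$. We can then discard $y_1$, increase $h$ by one, and use induction on $d$. So assume $y_1>\frac12$. As $t+2<5$, this forces $d=3$ and $h=0$. Thus $y_1+y_2+y_3\le t-1<2$, and $y_1\le y_2<1$. Since
$$\Psi(y_3)\le\Phi(t-1-y_1-y_2)=\beta-1-\Phi(y_1+y_2),$$
it suffices to show
\begin{equation}\label{three}
\Phi(1/y_1)+\Phi(1/y_2)+\Phi(y_1+y_2)\ge1.
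\end{equation}

\emph{Case 1: $y_1(1+y_2)\le1$.} Then $\Phi(1/y_1)\ge1+\Phi(y_2)\ge1-\Phi(1/y_2)$. Moreover, $\Phi(y_1+y_2)\ge0$ because $y_1+y_2>1$. This gives~\eqref{three}.

\emph{Case 2: $y_1(1+y_2)>1$.} Then $y_2(1+y_2)>1$, that is, $y_2>\varphi^{-1}$. The function $y+\frac1{1+y}$ is increasing for $y>0$, so $y_1+y_2>2\varphi^{-1}$. Hence $t-1>3\varphi^{-1}$, and
$$(y_1+y_2)(t-2)>2\varphi^{-1}(3\varphi^{-1}-1)=10-4\sqrt5>1.$$
By~\eqref{P3} and~\eqref{P2}, we get $\Phi(y_1+y_2)\ge-\Phi(t-2)=1-\beta$. On the other hand, $y_1+y_2<\frac43$, so $\frac1{y_1}+\frac1{y_2}\ge\frac{4}{y_1+y_2}>3>t$. By~\eqref{P2}, we get $\Phi(1/y_1)+\Phi(1/y_2)\ge\beta$. Adding the two estimates gives~\eqref{three}.
\end{proof}

\subsection{A proof of Proposition~\ref{edges}}
The statement is clear if $\Gamma$ has at most two vertices. If some leaf has a neighbour of degree two, delete both vertices. The graph stays connected, $e$ drops by two and $r$ drops by one, so we conclude by induction. We may therefore assume that $\Gamma$ has at least three vertices and that the neighbour of every leaf has degree at least three. Let $x$ be the positive Perron--Frobenius vector of $\Gamma$, so that $\sum_{v\sim u}x_v\le\alpha x_u$ for all $u$.

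\smallskip
\emph{Step 1: if $u$ is not a leaf and $v\sim u$, then $x_v\le zx_u$.}
Let $M$ be the maximum of $x_v/x_u$ over all such pairs, and let $(u,v)$ attain it. If $u$ has a neighbour $v'\ne v$ that is not a leaf, then $x_{v'}\ge x_u/M$. So $M+M^{-1}\le\alpha$, and $M\le z$. Otherwise, $u$ is adjacent to at least two leaves other than $v$, each of weight at least $x_u/\alpha$. Then $M\le\alpha-2/\alpha\le z$.

\smallskip
\emph{Step 2: summing over a vertex cover.}
Let $C$ be a vertex cover of minimal size. By K\H{o}nig's theorem, $|C|$ is the matching number of $\Gamma$. Exchanging leaves for their neighbours, we may assume that $C$ contains no leaf. The complement $W$ of $C$ spans no edge.

For $u\in C$ and $v\sim u$, put $w(u,v)=\alpha x_v/x_u$ and $y(u,v)=w(u,v)-1$. Then $w(u,v)\ge1$, with strict inequality if $v$ is not a leaf, and $\sum_{v\sim u}w(u,v)\le t+2$. Since $u$ has at least two neighbours, $w(u,v)\le t+1<4$. Apply Lemma~\ref{vertex} at each $u\in C$, with $h$ the number of leaves adjacent to $u$, and sum. If $H$ is the number of leaves of $\Gamma$, we get
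\begin{equation}\label{sum}
H+\sum_{(u,v)}\big(2+\Psi(y(u,v))\big)\le(4+\beta)|C|,
\end{equation}
where the sum runs over adjacent pairs with $u\in C$ and $v$ not a leaf. We now group the terms of this sum.

Consider first an edge with both ends $u,v$ in $C$, and let $q=x_v/x_u$. Step~1 gives $z^{-1}\le q\le z$, so
$$y(u,v)\,y(v,u)=\alpha^2+1-\alpha(q+q^{-1})\ge1.$$
By~\eqref{pair}, this edge contributes at least $4\ge3+\beta$.

Next, consider $v\in W$ of degree $k\ge2$. Let $w_1\le\dots\le w_k$ be the numbers $w(u,v)$ for $u\sim v$, and let $y_i=w_i-1$. We have $\sum_i1/w_i\le1$ and $w_i<4$, so $k\le3$. If $k=2$, then $y_1y_2\ge1$, and $v$ contributes at least $4$. If $k=3$, then $w_3\ge3$, so $\Psi(y_3)\ge1$. Moreover, $1/w_1<\frac12$ and $1/w_1+1/w_2<\frac34$. Hence $y_1,y_2>1$ and $y_1+y_2>\frac{16}3-2>t$. By~\eqref{P2}, we get $\Psi(y_1)+\Psi(y_2)\ge\beta$. So $v$ contributes at least $7+\beta$.

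Let $n_2$ and $n_3$ count the vertices of $W$ of degree two and three, and let $n_c$ count the edges within $C$. Then $e=H+2n_2+3n_3+n_c$ and $|W|=H+n_2+n_3$. Thus~\eqref{sum} gives
$$3e-2|W|+\beta(n_3+n_c)\le(4+\beta)|C|.$$
In terms of the first Betti number $\kappa=e-|C|-|W|+1$ of $\Gamma$, this reads
\begin{equation}\label{cover}
e+2\kappa+\beta(n_3+n_c)\le(2+\beta)|C|+2.
\end{equation}

\smallskip
\emph{Step 3: from the vertex cover to the rank.}
We claim that
\begin{equation}\label{defect}
|C|-r\le\kappa\qquad\text{and}\qquad|C|-r\le1+n_3+n_c.
\end{equation}
Deleting at most $\kappa$ vertices turns $\Gamma$ into a forest with matching number at least $|C|-\kappa$. This proves the first inequality.

For the second, let $B$ be the $W\times C$ block of the adjacency matrix over $\F_2$. As the $W\times W$ block vanishes, $r\ge\operatorname{rank}B$, and so $|C|-r\le\dim\ker B$. An element of $\ker B$ is a function $\xi:C\to\F_2$ whose sum over the neighbours of each $v\in W$ is zero. We reveal $\xi$ step by step, starting with its value at one vertex. Suppose it is known on a proper subset $D\subset C$. By connectedness, either an edge joins $D$ to $C\setminus D$, or some $v\in W$ has neighbours in both sets. In the first case, one more value extends $\xi$ across that edge. In the second case, $\xi$ is determined on all neighbours of $v$ by no further value if $v$ has degree two, and by at most one if $v$ has degree three. No edge and no $v$ is used twice. Hence $\dim\ker B\le1+n_3+n_c$.

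Combining~\eqref{cover} and~\eqref{defect}, we obtain
\begin{align*}
e&\le(2+\beta)r+2+2(|C|-r-\kappa)+\beta(|C|-r-n_3-n_c)\\
&\le(2+\beta)r+2+\beta.
\end{align*}
This proves the proposition.\qed

\begin{cor}\label{faces}
Suppose that a Penner system with $f$ faces has $\varrho(\Gamma)\le\alpha$. On an orientable surface of genus $g$, we have $f\le4+\beta(g+1)$. On a nonorientable surface of genus $g$, we have $2f\le4+\beta g$.
\end{cor}

\begin{proof}
Fill in the punctures. In the orientable case, $f=e+2-2g$. If there are only two curves, then $e=\varrho(\Gamma)<3$ and $f\le4$. Otherwise $\Gamma$ is simple, since $\alpha^2<5$. Modulo two, $\Omega$ is the Gram matrix of the curves for the intersection form, so $r\le g$. Proposition~\ref{edges} gives $f\le(2+\beta)g+4+\beta-2g$.

In the nonorientable case, lift the curves to the orientation double cover. It has genus $g-1$ and $2f$ faces. The new intersection matrix is $\left(\begin{smallmatrix}0&\Omega\\ \Omega&0\end{smallmatrix}\right)$, which has the same spectral radius as $\Omega$. The previous argument applies to it.
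\end{proof}

\section{Minimal dilatations with punctures}\label{sec:proofs}

\subsection{Proofs of Theorems~\ref{main} and~\ref{limits}}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the lower bound. For $n=2$, it follows from Lemma~\ref{abovemu}. Let $n\ge3$ and $b=\frac{2n-4}{g}$, and suppose that a Penner dilatation $\lambda$ on $N_{g,n}$ is less than $\Lambda(b)$. Then $\mu<\lambda<\varphi^4$, so $2\le t<3$, and $\beta(t)<b$. Lemma~\ref{spectral}(3) and Corollary~\ref{faces} give $2n\le2f<4+bg=2n$, a contradiction.

For the upper bound, let $b=\frac{2n+6}{g-12}\le1$ and $\lambda=\Lambda(b)$. Then $\sqrt5<t\le3$ and $\beta(t)=b$. Put $l=g-2$ if $g$ is odd, and $l=g-3$ if $g$ is even. Write $l=4J-1+L$ with $L\in\{8,10\}$, so that $J\ge\frac{g-12}{4}$. Take the profile of length $J$ from Lemma~\ref{greedy}, scaled so that $x_1=1$, and follow it by its mirror image. This is a profile of length $K=2J$ with $x_1=x_K=1$ and
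$$\sum_kh_k\ge2bJ-2\ge n+1.$$
Keep exactly $n$ hairs if $g$ is odd, and $n+1$ hairs if $g$ is even. Lemma~\ref{closing} yields a comb of length $l$ with dilatation at most $\lambda$. By Lemma~\ref{comb}, it is realised on $N_g$ with $n$ faces, which we puncture.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}]
For $n=0$, the even genus limit is~\cite[Theorem~1.1]{LS}, and the odd genus limit follows from Theorem~\ref{oddexact}. Puncturing a face shows that $\delta_P(N_{g,1})\le\delta_P(N_g)<\varphi^4$ for large $g$. A minimising system on $N_{g,1}$ therefore has a simple intersection graph. It is still a Penner system once the puncture is filled in, so $\delta_P(N_{g,1})=\delta_P(N_g)$ for large $g$.

For $n\ge2$ and $g\ge2n+18$, Lemma~\ref{abovemu} and Theorem~\ref{main} give
$$\mu<\delta_P(N_{g,n})\le\Lambda\Big(\frac{2n+6}{g-12}\Big).$$
By Lemma~\ref{Lambda}, the right side tends to $\mu$ as $n/g\to0$.
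\end{proof}

\begin{proof}[Proof of Corollary~\ref{rays}]
For irrational $b$, combine Theorem~\ref{main} with the continuity of $\Lambda$ at $b$. These limits are pairwise distinct since $\Lambda$ is strictly increasing. For rational $b$, approximate $b$ by irrational numbers from below and from above. A diagonal argument gives two sequences with $2n/g\to b$, along which $\delta_P(N_{g,n})$ tends to the two one-sided limits of $\Lambda$ at $b$. They differ by Lemma~\ref{Lambda}.
\end{proof}

\subsection{A proof of Theorem~\ref{orientable}}
The lower bound follows from Corollary~\ref{faces} exactly as above, and it exceeds $\mu$. For the upper bound, let $\lambda=\Lambda(\frac{n-1}{g})$. Lemma~\ref{greedy} gives a caterpillar with $K=g$ and at least $n-2$ hairs. Keep exactly $n-2$ of them, and add one more leaf at each of $u_1$ and $u_g$, with weights $2x_1/\alpha$ and $2x_g/\alpha$. By~\eqref{weights} and Lemma~\ref{spectral}(2), this tree has dilatation at most $\lambda$.

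Glue annuli according to the tree, and cap off the boundary. The surface is orientable, and the core curves span its homology. As the matching number is $g$, the genus is $g$. There are $2g+n-2$ edges and hence $n$ faces, which we puncture. This proves the inequalities, and the limit for $n\ge5$ follows from Lemma~\ref{Lambda}.

For $n\le4$, use the same tree with hairs at $u_1$ and $u_g$ only. It is an affine Dynkin diagram of type $\widetilde D$, so it has spectral radius $2$, and it has four faces. Thus $\delta_P(S_{g,n})\le3+2\sqrt2$. Conversely, any system on $S_{g,n}$ has $e\ge2g-1$. Comparison with the average degree gives $\varrho(\Gamma)\ge\frac{2e}{e+1}$, which tends to $2$. Lemma~\ref{spectral}(3) finishes the proof.\qed

\subsection{Beyond half the genus}
For $b>1$, Lemma~\ref{Lambda} gives $\Lambda(b)+\Lambda(b)^{-1}>5+\sqrt5>\frac{36}5$. The next proposition therefore shows that the limit formula of Corollary~\ref{rays} fails for all $b\in(1,\frac{10}9)$.

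\begin{prop}\label{sharp}
Let $\lambda_0>1$ satisfy $\lambda_0+\lambda_0^{-1}=\frac{36}5$. If $g\ge18$ and $n\le\frac{5g}{9}-8$, then $\delta_P(N_{g,n})\le\lambda_0$.
\end{prop}

\begin{proof}
We have $\mu<\lambda_0<8$ and $t=\frac{16}5$. Put $M=\lfloor g/18\rfloor-1$, and define $K$ by $g-2M\in\{2K+9,2K+10\}$. Then $K>8M$ and $K\ge2$. Let $x_1,\dots,x_K$ consist of $M$ copies of
$$1,\ 1.1,\ 1.42,\ 2.02,\ 3,\ 2.02,\ 1.42,\ 1.1,$$
followed by ones. Put $h_k=\frac{11}6$ where $x_k=3$, and $h_k=1$ elsewhere. With $x_0=x_{K+1}=1$, the inequalities~\eqref{profile} hold by direct substitution.

Take the caterpillar with a hair at every $u_k$. Where $x_k=3$, attach to the hair a new vertex $u'$ that carries three leaves. Give $u'$ the weight $x'=\frac56x_k$, its leaves the weight $x'/\alpha$, and the hair the weight $(x_k+x')/\alpha=h_kx_k/\alpha$. The required inequality at $u'$ is $x_k+4x'\le(t+2)x'$, which holds with equality. The weights thus have the properties stated after~\eqref{weights}. The proof of Lemma~\ref{closing} with $L=8$ now shows that the dilatation is at most $\lambda_0$.

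By Lemma~\ref{comb}, the underlying comb is realised on $N_{g-2M}$ with at least $K-1$ faces. Each of the $M$ modifications adds four edges. It changes the intersection form by the orthogonal sum of a hyperbolic plane, spanned by $u'$ and one leaf, and a two-dimensional radical. So it adds two faces and raises the genus by two. We obtain a system on $N_g$ with at least $K-1+2M\ge\frac{5g}9-8$ faces and a simple intersection graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
For the upper bound, we use a chain of circles as in the last section of~\cite{Li}. Realise on $N_g$ a comb of length $l\ge3$ with one or two hairs. In a small disc meeting only one hair, draw a chain of $n-1$ circles. The first crosses the hair twice, consecutive circles cross twice, and there are no other crossings. Orient their neighbourhoods alternately. This creates exactly $n$ bigons, and puncturing them gives a Penner system on $N_{g,n}$.

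Let $\lambda=9+4\sqrt5$, so that $s=\varphi^3$ and $\alpha=4$. Apply $(\ast)$ with all $q_i=s^{1/l}\le\varphi$. The row sums are at most $\sqrt5+1$ on the cycle, and at most $4$ elsewhere. Lemma~\ref{spectral}(2), applied to the constant vector, gives $\delta_P(N_{g,n})\le9+4\sqrt5$.

Now take a minimising system. It has $\varrho(\Gamma)\le4$, so $\sum_j\Omega_{ij}^2\le16$ for all $i$. Each curve thus contains at most $16$ intersection points. Since $e=f+g-2\ge n$, there are at least $n/8$ curves.

Let $o$ be the number of pairs of curves with odd intersection number. These pairs form a graph of maximal degree at most $16$, in which a greedy choice finds an induced matching with at least $o/512$ edges. The corresponding principal submatrix of $\Omega$ is invertible modulo two, so $o/256\le g$. Deleting from $\Gamma$ all edges between these $o$ pairs leaves at most $256g+1$ components. One of them has $M\ge\frac{n}{8(256g+1)}$ vertices, and all its edges have multiplicity at least two. Its average degree is at least $4(M-1)/M$. Hence $\varrho(\Gamma)\to4$ as $n/g\to\infty$, and Lemma~\ref{spectral}(3) completes the proof.
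\end{proof}

\end{document}
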